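\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\Large\bf Two-loop asymptotic freedom from the thermodynamic\\[2mm]
Bethe ansatz for the AII $\sigma$-models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the infinite set of thermodynamic Bethe ansatz equations obtained by
Babichenko and Tateo for the $SU(2N)/Sp(N)$ sigma model, without truncating it.
We prove that it has exactly one solution with vanishing chemical potentials at
every radius $r$, and that as $r\to0$ the effective central charge is
\[
c(r)=D-\frac{3D}{2\left(L+\frac{N-1}{2N}\ln L\right)}+O(L^{-2}),
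\qquad D=2N^2-N-1,\quad L=\ln\frac1r .
\]
This is the perturbative prediction with the two-loop running coupling.
The proof encloses the solution between two approximate solutions built from
the $A_{2N-1}$ Toda equations on a half-plane with a stepped boundary.
The height of the step gives the second coefficient of the beta function.

\medskip\noindent
Keywords: Nonlinear sigma models; Thermodynamic Bethe ansatz;
Asymptotic freedom; Toda equations
\end{abstract}

\section{Introduction}

A two-dimensional sigma model on a compact symmetric space is asymptotically
free. On a small circle its ground-state energy should therefore approach that
of free bosons, with corrections governed by the running coupling. If the model
is integrable, the same energy is given by the thermodynamic Bethe ansatz
(TBA)~\cite{Za}. Recovering the weak-coupling expansion from the TBA is a severe
test of a conjectured S-matrix, since every multiplet and every magnon takes part.

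The difficulty is that a sigma-model TBA has infinitely many unknowns. The usual
remedy~\cite{FZ,Fe} is to keep $k$ rows of magnons, send the radius to zero,
apply a dilogarithm sum rule, and then let $k\to\infty$. In this way Babichenko
and Tateo~\cite{BT} found $c_{UV}=2N^2-N-1$ for the AII models $SU(2N)/Sp(N)$.
The sum rule they needed was then a conjecture~\cite{KN}, and has since been
proved~\cite{IIKKN}. However, this procedure takes the two limits in the opposite
order from the sigma model, and it gives no information on the running coupling.

The existence and uniqueness theorem of Hilfiker and Runkel~\cite{HR} concerns
finite systems. For the $O(3)$ and $O(4)$ models and their deformations, the
finite-size equations have been compared with perturbation theory, largely by
numerical means~\cite{FOZ,FO,BH,BKL}. The two-loop coefficient of the AII models
has been extracted analytically from the linear equation valid at zero temperature
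in an external field~\cite{Ba}, but that equation involves one particle state and
no magnons. We know of no earlier derivation of the two-loop term from the
finite-size TBA of a sigma model.

In this paper we give such a derivation, with error bounds, for every $N\ge2$.
It also proves the value of $c_{UV}$ in the correct order of limits. We take the
equations of~\cite{BT} as given, and assume nothing further about their solution.
Several of the tools are standard: the T-system~\cite{KNS}, the Toda equations as
its continuum limit~\cite{Hi}, sub- and supersolutions, and a localised form of
the dilogarithm argument of~\cite{Za}. The new ingredients are the Toda solution
which describes the AII boundary, and the bounds which fix its size to within a
constant.

Section~\ref{S2} recalls the equations and states the result. In section~\ref{S3}
they are rewritten as a monotone T-system, and existence and uniqueness are proved.
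Section~\ref{S4} constructs an approximate solution, which is turned into upper and
lower bounds in section~\ref{S5}. The central charge is computed in
section~\ref{S6}, and section~\ref{S7} gives our conclusions. Some explicit
identities are proved in the appendix.

\section{The AII sigma models and their TBA equations}\label{S2}

Put $n=2N$ and $x=n\theta/\pi$, where $\theta$ is the rapidity. The nodes of the
TBA diagram are pairs $i=(p,a)$. The magnons have $p\ge1$ and $1\le a\le n-1$.
The particles have $p=0$ and $a$ even, and their masses are $m\sin(\pi a/n)$.
Let $r=mR$, with $R$ the circumference. In terms of the pseudoenergies set
\[
F_i=\ln(1+e^{-\varepsilon_i}),\qquad G(F)=-\ln(1-e^{-F}),
\]
so that $G(F_i)=\ln(1+e^{\varepsilon_i})$. The equations of~\cite{BT} read
\begin{equation}\label{tba}
G(F_i)=\nu_i+\sum_jK_{ij}*F_j,\qquad
\nu_{(0,a)}=r\sin\frac{\pi a}{n}\cosh\frac{\pi x}{n},
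\end{equation}
with $\nu_i=0$ for the magnons. With $\hat f(\omega)=\int e^{-\ii\omega x}f\,dx$,
the kernel is
\begin{equation}\label{ker}
\hat K_{(p,a),(p',a')}=k_{pp'}\,(2\cosh\omega-I)^{-1}_{aa'},
\end{equation}
\[
k_{00}=\frac{\cosh2\omega}{\cosh\omega},\qquad
k_{pp}=2\cosh\omega\quad(p\ge1),\qquad k_{p,p\pm1}=-1 .
\]
The other $k_{pp'}$ vanish, and $I$ is the incidence matrix of $A_{n-1}$. Sums
over magnons run over all $1\le a\le n-1$, as the Y-system of~\cite{BT} requires.
We have $K=1+K^\circ$, where $K^\circ$ is symmetric, even and smooth, and decays
exponentially together with its derivatives. The ground-state energy is
$-\pi c(r)/6R$, where
\begin{equation}\label{cdef}
c(r)=\frac{3}{\pi n}\sum_i\int\nu_iF_i\,dx .
\end{equation}
We call a solution \emph{admissible} if every $F_i$ is positive, continuous and
bounded, and $\sup_xF_p^a=o(p)$ as $p\to\infty$. The last condition says that the
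chemical potentials vanish.

\medskip\noindent{\bf Theorem.} {\it Let $N\ge2$. For every $r>0$, equations
(\ref{tba}) have exactly one admissible solution. As $r\to0$,
\begin{equation}\label{main}
c(r)=D-\frac{3D}{2L}+\frac{3D(N-1)}{4N}\,\frac{\ln L}{L^2}+O(L^{-2}),
\end{equation}
where $L=\ln(1/r)$ and $D=2N^2-N-1$.}

\medskip
Let us compare this with perturbation theory, which is not used in the proof.
On a target of dimension $D$ and constant scalar curvature $\mathcal R$ one
expects $c=D-\frac32\alpha'\mathcal R+\dots$~\cite{FOZ}. The coupling
$\alpha=\alpha'\mathcal R/D$ runs according to
$d\alpha/dL=-\alpha^2-(\beta_2/\beta_1^2)\alpha^3+\dots$, and for the AII models
$\beta_1=2N$, $\beta_2=2N(N-1)$~\cite{Hik,Ba}. Hence
\[
c=D\left(1-\tfrac32\alpha+O(\alpha^2)\right),\qquad
\frac1\alpha=L+\frac{N-1}{2N}\ln L+O(1),
\]
which is exactly (\ref{main}).

Below, $C=2-I$ is the Cartan matrix and $d_a=a(n-a)$, so that $(Cd)_a=2$. The
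constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $x$, $p$ or $r$
unless we say so. ``At infinity'' means as $|x|+p\to\infty$.

\section{The T-system}\label{S3}

Let $s$, $s_2$ and $s_0$ have Fourier transforms $1/(2\cosh\omega)$,
$1/(2\cosh2\omega)$ and $\cosh\omega/\cosh2\omega$. These kernels are positive and
decay exponentially. For a family of functions $M_i(x)$ define
\[
t_p^a=s*M_p^a\quad(p\ge1),\qquad h^a=s_2*M_0^a\quad(a\text{ even}),
\]
\[
t_0^a=s_0*M_0^a\quad(a\text{ even}),\qquad t_0^a=h^{a-1}+h^{a+1}\quad(a\text{ odd}),
\]
with $t$ and $h$ equal to zero for $a=0,n$. Put
\begin{align*}
A_p^a&=t_p^{a-1}+t_p^{a+1}, & B_p^a&=t_{p-1}^a+t_{p+1}^a\qquad(p\ge1),\\
A_0^a&=h^{a-2}+h^{a+2}, & B_0^a&=t_1^a .
\end{align*}
On each row the map $M\mapsto F=M-A[M]$ is inverted by a Neumann series, which
preserves boundedness and positivity. Setting $F_0^a=0$ for odd $a$, Fourier
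transformation gives
\begin{equation}\label{tF}
\hat t_p=(2\cosh\omega-I)^{-1}\hat F_p\quad(p\ge0),\qquad K*F=M-B[M].
\end{equation}
Thus (\ref{tba}) is equivalent to the integral form of the T-system,
\begin{equation}\label{T}
M=\Phi[M]:=\ln\left(e^{A[M]}+e^{B[M]-\nu}\right).
\end{equation}
The map $\Phi$ is increasing. We call $M$ a supersolution where $M\ge\Phi[M]$ and
a subsolution where $M\le\Phi[M]$. If $M>A$, then $M-\Phi[M]$ has the sign of
$\cE+\nu$, where
\begin{equation}\label{defect}
\cE[M]=M-B[M]-G(M-A[M]).
\end{equation}

When the particles are absent, the magnon equations have the familiar constant
solution $M_p^\circ=2\tau(p)$, $M_0^\circ=0$, with
\begin{equation}\label{tau}
\tau^a(p)=\sum_{j=1}^{a}\sum_{l=1}^{n-a}\ln\frac{p+j+l-1}{j+l-1}
=d_a\ln(p+N)-\gamma_a+\beta_a(p+N).
\end{equation}
Here $\gamma_a=\sum_{j,l}\ln(j+l-1)$. The numbers $j+l-1-N$ are symmetric about
zero, so $\beta_a(q)=\sum_{j,l}\ln(1+(j+l-1-N)/q)$ is even in $q$, negative and
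$O(q^{-2})$. The corresponding $F^\circ$ is given by
$e^{-F_p^{\circ a}}=d_a/((p+a)(p+n-a))$ for $p\ge1$, and $F_0^\circ=0$.

\subsection{Two maximum principles}

Let $\Theta_p(x)$ be a positive harmonic function of $(x,p)$ on the half-plane
$p>-k$. The Poisson formula for a strip gives
$\Theta_p=s*(\Theta_{p-1}+\Theta_{p+1})$. Harnack's inequality gives
$\Theta_{p-1}+\Theta_{p+1}=(2+O(k^{-2}))\Theta_p$. We fix $k_0$ so that for
$k\ge k_0$
\begin{equation}\label{har}
(2d_a-2)\Theta_p<d_a(\Theta_{p-1}+\Theta_{p+1})\qquad(p\ge1).
\end{equation}

\noindent{\bf Lemma 1.} {\it Let $t$ come from an admissible solution and let
$k\ge k_0$. Then $t\ge\tau$. If $t_0^a\le d_a\Theta_0$ for all $a$, then
$t_p^a-\tau^a(p)\le d_a\Theta_p$ for all $p$.}

\smallskip\noindent{\it Proof.} Both $y=t-\tau$ and $y=\tau-t$ satisfy, for $p\ge1$,
\[
y_p^a\le s*\max\left(y_p^{a-1}+y_p^{a+1},\;y_{p-1}^a+y_{p+1}^a\right).
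\]
Add $\epsilon(p+k+\mathrm{Re}\sqrt{p+k-\ii x}\,)$ to $\Theta$. Then $y/(d\Theta)$
tends to zero at infinity. If its maximum $\mu$ exceeded $1$, it would be attained
at some $p\ge1$. By (\ref{har}) the function being convolved is at most
$\mu d_a(\Theta_{p-1}+\Theta_{p+1})$, and it is strictly smaller for large $|x|$.
So $y<\mu d\Theta$ at the maximum, a contradiction. Now let $\epsilon\to0$.
For $y=\tau-t$ we have $y_0\le0$, and the same argument applies with $\Theta=0$.
\hfill$\Box$

\smallskip
Let $\mathbf e_i=2$ for the magnons and $\mathbf e_i=1$ for the particles. Then
$A[\mathbf e]\le\mathbf e$ and $B[\mathbf e]\le\mathbf e$, so
$\Phi[M+\mu\mathbf e]\le\Phi[M]+\mu\mathbf e$ for $\mu\ge0$. In particular, we may
add $\mu\mathbf e$ to a supersolution or subtract it from a subsolution.

\medskip\noindent{\bf Lemma 2.} {\it Let $M$ and $\widetilde M$ be continuous and
bounded on each row. Suppose that $M$ is a subsolution and $\widetilde M$ a
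supersolution outside a set on which $M\le\widetilde M$, and that
$\limsup(M-\widetilde M)\le0$ at infinity. Then $M\le\widetilde M$ everywhere.}

\smallskip\noindent{\it Proof.} Otherwise $(M-\widetilde M)/\mathbf e$ attains a
maximum $\mu>0$ outside that set. There $A[M-\widetilde M]\le\mu\mathbf e$, while
$B[M-\widetilde M]<\mu\mathbf e$ because the kernels are positive and the maximum
is not approached at large $|x|$. Hence
$M-\widetilde M\le\Phi[M]-\Phi[\widetilde M]<\mu\mathbf e$, a contradiction.
\hfill$\Box$

\subsection{Existence and uniqueness}

For an admissible solution $G(F_0)\ge\nu-\mathrm{const}$. So $F_0$ decays faster
than exponentially, and $t_0$ decays exponentially by (\ref{tF}). Lemma~1, with
$\Theta$ a multiple of the Poisson kernel, gives
\begin{equation}\label{decay}
0\le M_p-M_p^\circ\le\mathrm{const}(r)\,\frac{p+1}{x^2+(p+1)^2}.
\end{equation}
Uniqueness now follows from Lemma~2. The solution is therefore even in $x$, and it
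is smooth because $\varepsilon=\nu+K^\circ*F$.

For existence take $\Theta_p=(p+k)/(x^2+(p+k)^2)$, with $k$ large depending on
$r$, and set
\[
\widetilde M_p^a=M_p^{\circ a}+k^3d_a(\Theta_{p-1}+\Theta_{p+1}),\qquad
\widetilde M_0^a=k^3(1-k^{-3/2})\,d_a\Theta_0 .
\]
Then $\tilde t_p=\tau(p)+k^3d\,\Theta_p$ for $p\ge1$, and
$\tilde t_0\le k^3d\,\Theta_0$. By (\ref{har}), $\widetilde M$ is a supersolution
on the magnon rows. On row $0$ we have $\widetilde M-A\ge k^3\Theta_0$, because
$d_{a-2}+d_{a+2}=2d_a-8$. Moreover
\[
\widetilde M-B+\nu=k^3d_a(\Theta_0-\Theta_1-k^{-3/2}\Theta_0)-\tau^a(1)+\nu ,
\]
which is $\gtrsim k$ for $|x|\le k/2$ and at least $\nu/2$ elsewhere. So
$e^{A-\widetilde M}+e^{B-\nu-\widetilde M}\le1$, and $\widetilde M$ is a
supersolution. The iterates of $\Phi$ on the subsolution $M^\circ$ increase and
stay below $\widetilde M$. Their limit is an admissible solution.

\section{The continuum limit of the T-system}\label{S4}

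For small $r$ the driving term is negligible on $|x|<X_L$ and very large outside,
where
\[
X_L=nL/\pi .
\]
For slowly varying $t$ the magnon equations become the Toda equations
$-\nabla^2\ell^a=e^{-(C\ell)^a}$ in the plane $z=x+\ii p$. We now build an
approximate solution from them.

\subsection{A Toda solution on a strip}

Define polynomials $Q_a$ by
\[
(1+2\xi\varsigma+\varsigma^2)^N=\sum_{a=0}^n\binom na Q_a(\xi)\,\varsigma^a .
\]
They have non-negative coefficients, degree $\min(a,n-a)$ and parity $(-1)^a$, and
$Q_a(1)=1$. For even $a$, $Q_a(0)>0$; for odd $a$, the zero at $\xi=0$ is simple.
For $0<\phi<\pi$ put $\xi=\cos(\phi/2)$ and
\[
u_a=d_a\ln\left(2\sin\tfrac\phi2\right)+\ln Q_a(\xi)-\gamma_a,\qquad
V_a=e^{-(Cu)_a},
\]
\[
\psi_a=u_a'\sin\phi-d_a\cos\phi
=\sin^2\tfrac\phi2\left(d_a-\frac{\xi Q_a'(\xi)}{Q_a(\xi)}\right).
\]
The function $\psi_a$ is smooth and even about $0$ and $\pi$, and
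$\psi_a\ge\sin^2(\phi/2)$. In the appendix we prove
\begin{equation}\label{toda}
-u_a''=V_a,\qquad \psi_a''+\psi_a=V_a(C\psi)_a,\qquad
\int_0^\pi\psi\cdot C\psi\,d\phi=\frac{\pi nD}{4}.
\end{equation}

\subsection{The stepped half-plane}

For large $X$ define $\zeta(z)=\sigma+\ii\phi$ by the Schwarz--Christoffel map
\begin{equation}\label{map}
z+\ii N=Z+b\zeta,\qquad Z=-X_0\coth\frac\zeta2,\qquad
b=\frac{N-1}{\pi},\qquad X_0=X+b\ln X .
\end{equation}
Let $\rho\le\rho_+$ be the distances from $z$ to the points $\pm X$. We only use
the map where $\rho\ge\rho_1$. Here $\rho_1$ is a large constant and $X\gg\rho_1$.

Take such a point with $p\ge0$ and the disc of radius $\rho/2$ about it. Write
$\zeta=\ln((Z-X_0)/(Z+X_0))$, continuing the logarithm from the upper half-plane.
Then (\ref{map}) is a fixed-point equation for $Z$ with contraction ratio
$O(1/\rho)$. Its solution is analytic and satisfies
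\[
Z\mp X_0=z\mp X+O(\ln|z\mp X|).
\]
The term $b\ln X$ in $X_0$ is needed here: without it the error near $\pm X$ would
be of order $\ln X$. It follows that
\[
\kappa:=|d\zeta/dz|\asymp\frac{X}{\rho\rho_+},\qquad
e^{|\sigma|}\asymp\frac{\rho_+}{\rho}.
\]
We have $\phi=0$ on the line $p=-N$ for $|x|>X$, and $\phi=\pi$ on the line $p=-1$
for $|x|<X$. The function $\zeta$ obeys Schwarz reflection in these lines, and
$0<\phi<\pi$ for $p\ge0$.

Put $q=2\sin(\phi/2)/\kappa$ and
\begin{equation}\label{ell}
\ell^a=u_a(\phi)-d_a\ln\kappa=d_a\ln(p+N)-\gamma_a+y^a,\qquad
y^a=d_a\ln\frac{q}{p+N}+\ln Q_a(\xi).
\end{equation}
By (\ref{toda}), $-\nabla^2\ell=U$, where $U^a=e^{-(C\ell)^a}=\kappa^2V_a$.

Write $O_*(\epsilon)$ for a function whose derivatives of every order $j\ge0$ are
$O(\epsilon\rho^{-j})$. Let $\cN$ be the region $|x|<X$, $p<\rho/8$, and let $\cD$
be the rest. Cauchy's estimates and reflection give the following description.
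\begin{itemize}
\item In $\cD$, $y=O_*(X^2/\rho_+^2)$ and $U^a\asymp(p+N)^{-2}$. Near the line
$p=-N$ the functions $y$ and $\ln(q/(p+N))$ are even in $p+N$, and they vanish on
it. So both are $(p+N)^2O_*(\rho^{-2})$.
\item In $\cN$, $q\asymp\kappa^{-1}\asymp\rho$ and $\xi\asymp(p+1)/\rho$. The
functions $\ell^a$ ($a$ even) and $\ell^a-\ln(p+1)$ ($a$ odd) are even in $p+1$,
and their gradients are $O_*(\rho^{-1})$. Also $U^a\asymp(p+1)^{-2}$ for odd $a$,
and $U^a\asymp(p+1)^2\rho^{-4}$ for even $a$.
\end{itemize}

We also need the dependence on $x$ and $X_0$. If $\zeta$ varies by a holomorphic
function $Y(\zeta)$, then $\ell$ varies by $u'\,\mathrm{Im}\,Y-d\,\mathrm{Re}\,Y'$.
For $\partial_x$ and $\partial_{X_0}$, $Y$ is respectively $\cosh\zeta-1$ and
$\sinh\zeta$, divided by $X_0+b(\cosh\zeta-1)$. In the strip $|x|\le7X/8$ we have
$|\zeta|\asymp X/\rho$, and therefore
\begin{equation}\label{modes}
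\partial_x\ell=\frac{\sinh\sigma}{X_0}\,\psi+O_*(\rho^{-2}),\qquad
\partial_{X_0}\ell=\frac{\cosh\sigma}{X_0}\,\psi+O_*(\rho^{-2}).
\end{equation}
Both leading terms are $O_*(X/\rho^2)$.

\subsection{The approximate solution}

Let $v^a(x,p)$ be smooth, of at most logarithmic growth, with $x$-derivatives of
order $j\ge1$ that are $O(\rho^{-j})$. Define $M[v]$ by
\[
M_p^a=(2v^a-v^a_{xx})(x,p)\quad(p\ge1),\qquad
M_0^a=(v^a-\tfrac32v^a_{xx})(x,0).
\]
Expand the convolutions in Taylor series; their tails are exponentially small in
$\rho$. This gives $t_p^a=v^a+O(\rho^{-4})$ at every node, and
$h^a=\frac12v^a(x,0)+O(\rho^{-2})$. Hence for $p\ge1$
\begin{equation}\label{Ebulk}
\cE=2v(p)-v(p+1)-v(p-1)-v_{xx}-G(Cv-v_{xx})+O(\rho^{-4}),
\end{equation}
except that for $p=1$ and odd $a$ there is the additional term
\begin{equation}\label{Eodd}
\tfrac12(Cv)^a(x,0)+O(\rho^{-2}).
\end{equation}
On row $0$,
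\begin{align}
M_0^a-A_0^a&=\tfrac12\left[(Cv)^{a-1}+2(Cv)^a+(Cv)^{a+1}\right](x,0)+O(\rho^{-2}),
\label{row0A}\\
M_0^a-B_0^a&=v^a(x,0)-v^a(x,1)-\tfrac32v^a_{xx}(x,0)+O(\rho^{-4}).\label{row0B}
\end{align}
Our approximate solution is
\[
v_0^a=\ell^a+\beta_a(q)=\tau^a(q-N)+\ln Q_a(\xi).
\]

\noindent{\bf Lemma 3.} {\it Put $W=U+\rho^{-2}$. Then $\cE[M[v_0]]$ is
$O(\rho^{-2}W)$ for $p\ge1$, and $O(\rho^{-3})$ for $p=0$, $|x|<X$.}

\smallskip\noindent{\it Proof.} In $\cD$ write $P=p+N$ and
$v_0=\tau(p)+y+[\beta(q)-\beta(P)]$. The bracket is $O(\rho^{-2})$, and its second
derivatives are $O(\rho^{-2}P^{-2})$. Since $G'=O(P^{-2})$, its effect on
(\ref{Ebulk}) is within the error. As $\tau$ is an exact solution,
\[
\cE=-\nabla^2y-\left[G(F^\circ+Cy)-G(F^\circ)\right]+O(\rho^{-2}P^{-2}).
\]
The Toda equation says that $-\nabla^2y=d_aP^{-2}(e^{-Cy}-1)$. The square bracket
equals the same expression up to $O(P^{-4}|Cy|)=O(\rho^{-2}P^{-2})$.

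In $\cN$ we have $\beta(q)=O_*(\rho^{-2})$. For even $a$, the linear terms of
(\ref{Ebulk}) and the term $G$ both equal $U+O(\rho^{-4})$. For odd $a$, they both
equal
\[
-\ln\left(1-(p+1)^{-2}\right)+U-(p+1)^{-2}+O\left(\rho^{-2}(p+1)^{-2}\right),
\]
because $U-(p+1)^{-2}=-\nabla^2(\ell-\ln(p+1))=O(\rho^{-2})$.

At $p=0$ these descriptions give $(Cv_0)^a=O(\rho^{-2})$, for all $a$ in $\cD$ and
for odd $a$ in $\cN$. So (\ref{Eodd}) is within the error. For even $a$ in $\cN$,
$e^{-(Cv_0)^a}\asymp\rho^{-4}$, and (\ref{row0A}) gives
$e^{A_0-M_0}=O(\rho^{-4})$. Finally, expanding (\ref{row0B}) about $p=-1$,
\begin{equation}\label{neu}
M_0^a-B_0^a=-\partial_pv^a(x,-1)-\tfrac32\nabla^2v^a(x,-1)+O(\rho^{-3}).
\end{equation}
For $v=v_0$ the first term vanishes by evenness. The second is $O(\rho^{-4})$,
since $U^a(x,-1)=0$. \hfill$\Box$

\section{Upper and lower bounds}\label{S5}

\subsection{Sub- and supersolutions}

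Let $v^\pm=v_0\pm w$, where
\[
w^a=\lambda\left[d_a(1+\phi)-\Gamma\psi_a(\phi)\right],\qquad
\lambda=X^{-3/2}\cosh\tfrac{3\sigma}2\asymp\min(\rho,X)^{-3/2}.
\]
We choose first the constant $\Gamma$, then $\rho_1$, then $X$ large. In this
subsection error terms may depend on $\Gamma$. Note that $\rho^{-2}\ll\lambda\ll1$.

Define $M_X^\pm$ to be $M[v^\pm]$ for $\rho\ge2\rho_1$ and $M^\circ+1$ for
$\rho\le\rho_1$, with a continuous convex interpolation in between. Then
$|M_X^\pm|\lesssim\ln(2+\rho)$, and $M_X^\pm-M^\circ\to\pm X^{-3/2}d_a\mathbf e$
at infinity. Let $\cC_X$ be the set $\rho\le4\rho_1$.

\medskip\noindent{\bf Lemma 4.} {\it Outside $\cC_X$, $M_X^+$ is a supersolution if
$X\ge X_L$, and $M_X^-$ is a subsolution if $X\le X_L$. On $\cC_X$ we have
$M_X^+\ge M^\circ+\epsilon_0$, with $\epsilon_0>0$ independent of $X$.}

\smallskip\noindent{\it Proof.} \emph{Magnon rows.} Replacing $v_0$ by $v^\pm$
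changes (\ref{Ebulk}) by
\[
\pm(-\nabla^2w+\widetilde U\,Cw)+O(\rho^{-2}W).
\]
Here $\widetilde U$ is an intermediate value of $-G'$. It satisfies
$\widetilde U=U(1+O(W+\lambda))$, and $\widetilde U\asymp U$ with constants
independent of $\Gamma$. By (\ref{toda}),
$UC\psi=\kappa^2(\psi''+\psi)=O(\rho^{-2})$. Together with Lemma~3, this turns
(\ref{Ebulk}) into
\[
\pm\cE=\lambda\left\{2(1+\phi)\widetilde U
+\kappa^2\left[\tfrac54\Gamma\psi_a-\tfrac94d_a(1+\phi)\right]\right\}
+O(\rho^{-2}W+\lambda^2W).
\]
Now $U/\kappa^2=V_a\to\infty$ as $\phi\to0$, and $\psi_a\ge\sin^2(\phi/2)$. For
large $\Gamma$ the brace is therefore $\gtrsim U+\kappa^2\asymp W$, and it
dominates the error when $\rho_1$ is large. At $p=0$ we have
\begin{equation}\label{Cv}
(Cv^\pm)^a=\pm2\lambda(1+\phi)+O(\rho^{-2})
\end{equation}
for all $a$ in $\cD$ and for odd $a$ in $\cN$. So the extra term (\ref{Eodd}) also
has the right sign.

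\emph{Row $0$, $|x|>X$.} By (\ref{row0A}) and (\ref{Cv}),
$M_0-A_0=\pm4\lambda(1+\phi)+O(\rho^{-2})$. With the lower sign this already gives
$M<\Phi[M]$. With the upper sign, $M_0-B_0=O(1)$ and $\nu\gtrsim e^{\pi\rho/n}$, so
$e^{A-M}+e^{B-\nu-M}<1$.

\emph{Row $0$, $|x|<X$.} We still have $e^{A_0-M_0}=O(\rho^{-4})$. On the line
$p=-1$, $\partial_p\phi=-\kappa$ and $\partial_p\sigma=0$. So (\ref{neu}) gives
\[
M_0-B_0=\pm d_a\lambda\kappa+O(\rho^{-3}),\qquad \lambda\kappa\asymp\rho^{-5/2}.
\]
This proves the claim for $M^+$. It also proves it for $M^-$, since then
$\nu\lesssim e^{-\pi\rho/n}$.

\emph{The set $\cC_X$.} Let $\rho_1\le\rho\le4\rho_1$ and put
$\rho_0=X_0/(\cosh\sigma-\cos\phi)\asymp\rho$. From (\ref{map}),
\[
p+N=\rho_0\sin\phi+b\phi,\qquad
\kappa^{-1}=\left|\frac{X_0}{\cosh\zeta-1}+b\right|\ge\rho_0+b-2b\phi^2 .
\]
The inequality uses $|\arg(\cosh\zeta-1)|\le2\phi$, valid for large $|\sigma|$.
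The first relation implies $\rho_0\xi\ge\frac12$. Since $q\xi=\kappa^{-1}\sin\phi$
and $Q_a\ge\xi^{d_a-1}$, we get
\[
y^a\ge\ln\frac1\xi-O\left(\frac{\phi^2}{\rho_0\xi}\right)\gtrsim\phi^2 .
\]
(For the last step, treat $\xi\ge\rho_0^{-1/2}$ and $\xi<\rho_0^{-1/2}$
separately.) Further, $\beta(q)-\beta(p+N)\ge-O(\rho^{-2})$, where in $\cN$ we use
$\beta<0$. Finally $w^a\ge\lambda(d_a-O(\phi^2))$. Hence $v^+-\tau\ge\lambda$,
while $v^+_{xx}=O(\rho^{-2})$. The last claim follows. \hfill$\Box$

\subsection{Locating the step}

\noindent{\bf Lemma 5.} {\it For small $r$ there are $S_\pm\ge0$, bounded uniformly
in $r$, such that the solution satisfies}
\begin{equation}\label{sand}
M^-_{X_L-S_-}\le M\le M^+_{X_L+S_+},\qquad
0\le M_p-M_p^\circ\lesssim\frac{X_L\ln X_L}{X_L+p}.
\end{equation}

\noindent{\it Proof.} Since $M\ge0$, Lemmas 2 and 4 give
$M\ge M^-_{X_L}-\mathrm{const}\cdot\mathbf e$. On $\cC_{X_L-S}$ the right-hand side
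is $\gtrsim\ln S$ for large $S$, because $q\asymp S$ there. For a sufficiently large
constant $S_-$ we thus have $M\ge M^-_{X_L-S_-}$ on $\cC_{X_L-S_-}$. By Lemma~2
this holds everywhere.

For the upper bound let $\mu=1+\max_{\cC_{X_L}}M$. Lemma~2 gives
$M\le M^+_{X_L}+\mu\mathbf e$. With $\rho_L=\big||x|-X_L\big|$, it follows that
\[
t_0,\;t_1\lesssim\mu+\ln(2+\rho_L).
\]
Put $S_+=J\mu$, with $J$ a large constant. By (\ref{T}),
$F_0\le\ln(1+e^{t_1-\nu})$, which is at most $e^{-\nu/2}$ for $|x|\ge X_L+S_+/4$.
By (\ref{tF}), $t_0$ is then exponentially small in $\rho_L$ for
$|x|\ge X_L+S_+/2$.

Apply Lemma~1 with $\Theta$ a constant multiple of the Poisson integral of these
bounds on $t_0$, taken from the line $p=-k_0$. On $\cC_{X_L+S_+}$ it gives
\[
M-M^\circ\lesssim\frac{\mu+\ln S_+}{S_+}\lesssim\frac{\ln J}{J}.
\]
Fix $J$ so that $M-M^\circ\le\epsilon_0$ there. Lemmas 2 and 4 yield
$M\le M^+_{X_L+S_+}$. Evaluating this on $\cC_{X_L}$ gives $\mu\lesssim\ln(J\mu)$.
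So $\mu$ and $S_+$ are bounded independently of $r$.

The bounds just obtained imply $t_0\lesssim X_L^2\ln X_L/(x^2+X_L^2)$. The last
inequality of (\ref{sand}) is then Lemma~1 with $k=X_L$. \hfill$\Box$

\section{The ultraviolet analysis}\label{S6}

\subsection{The central charge as a flux}

From now on $X=X_L$, and a prime denotes $\partial_x$. Put
\[
f=F-F^\circ,\qquad g_i(f)=G(F_i^\circ+f)-(K*F^\circ)_i,\qquad
\Omega_i(f)=-\int_0^fg_i ,
\]
so that (\ref{tba}) becomes $g(f)=\nu+K*f$. Let $\chi$ be a fixed smooth function
of $x/X$ which rises from $0$ at $x=-X/4$ to $1$ at $x=X/4$. Define
\begin{align*}
\cB(f,\tilde f)&=\sum_{i,j}\iint(\chi(x_1)-\chi(x_2))\,
f_i(x_1)K_{ij}(x_1-x_2)\tilde f_j(x_2)\,dx_1dx_2,\\
H[f]&=\sum\int\chi'\left(\Omega(f)+\tfrac12fK*f\right)dx+\tfrac12\cB(f,f').
\end{align*}
Integration by parts and the symmetry of $K$ give
\begin{equation}\label{flux}
H[f]=\sum\int\chi f'\,\big(g(f)-K*f\big)\,dx .
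\end{equation}
For the solution, apply this first to the rows $p\le P$. The term coupling rows $P$
and $P+1$ is $O(\|f_P'\|_2\|f_{P+1}\|_2)$. It tends to zero by (\ref{decay}) and
$\varepsilon_P'=(K^{\circ\prime}*f)_P$. Hence $H[f]=-\sum\int(\chi\nu)'F\,dx$.

Now $F$ is even, $F_0\lesssim\ln X$, and $\nu$ is exponentially small in $X$ on
$|x|\le X/4$. Replacing $\sinh\theta$ by $\cosh\theta$ on $\theta>0$ costs
$O(r\ln X)$. Comparing with (\ref{cdef}),
\begin{equation}\label{cH}
c(r)=-\frac{6}{\pi^2}H[f]+O(e^{-\mathrm{const}\,X}).
\end{equation}

\subsection{Replacing the solution by its approximation}

Let $\eta$ be a smooth function of $x/X$, equal to $1$ on $|x|\le3X/4$ and supported
in $|x|\le7X/8$. Put
\[
\bar M=M[\tau+\eta(v_0-\tau)],\qquad \bar F=\bar M-A[\bar M],\qquad
\bar f=\bar F-F^\circ,\qquad \delta=f-\bar f .
\]
By section~\ref{S4}, $\bar f=O(X^2\ln X/(X+p)^2)$. Its derivatives of total order
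$j\ge1$, at most one of them in $X$, are $O(X^{2-j}/(X+p)^2)$.

Let $E=\cE[\bar M]=K*\bar f-g(\bar f)$. On the strip $|x|\le2X/3$, where
$\rho\asymp X+p$, Lemma~3 gives
\begin{equation}\label{Esum}
\sum_i|E_i|\lesssim X^{-2},\qquad \sum_i|E_i|\ln(p+2)\lesssim X^{-2}\ln X .
\end{equation}
By (\ref{modes}), a bounded change of $X$ changes $v_0$ by $O(X/\rho^2)$ on
$|x|\le3X/4$. So on the strip (\ref{sand}) gives
$|\delta|\lesssim X\rho^{-2}+\min(X^{-3/2},X\rho^{-1}\ln X)$. Consequently
\begin{equation}\label{dsum}
|\delta_i|\lesssim X^{-1},\qquad \sum_i\delta_i^2\lesssim1,\qquad
\sum_i\sup|g_i'|\lesssim1,
\end{equation}
where the supremum of $|dg_i/df|$ is taken between $\bar f_i$ and $f_i$. Outside the
strip $\delta$ and $\bar f$ are $O(X\ln X/(X+p))$. They enter the sums below only
through exponentially small tails of $K$, which we omit.

Expanding $H$ about $\bar f$ and integrating by parts,
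\begin{align}
H[f]-H[\bar f]={}&\cB(\delta,\bar f')+\sum\int\chi'E\delta
+\tfrac12\cB(\delta,\delta')\nonumber\\
&+\sum\int\chi'\left[\Omega(f)-\Omega(\bar f)+g(\bar f)\delta
+\tfrac12\delta K*\delta\right].\label{exp}
\end{align}
We have $K*\delta=g(f)-g(\bar f)-\nu-E$. So (\ref{Esum}) and (\ref{dsum}) give
\begin{equation}\label{dKd}
\sum_i|\delta_i(K*\delta)_i|\lesssim X^{-2}\qquad(|x|\le2X/3),
\end{equation}
and they show that the second and fourth terms of (\ref{exp}) are $O(X^{-2})$.
In the first term do the integral over $x_2$. As $K$ is even, the result is bounded
by $|\chi''\bar f'|+|\chi'\bar f''|$ and higher derivatives, so it is
$O(X^{-1}(X+p)^{-2})$. The first term is therefore $O(X^{-2})$ too.

The third term needs a gradient estimate. Let $\eta_1$ be a smooth function of
$x/X$, equal to $1$ on $|x|\le X/3$ and supported in $|x|\le X/2$. Put
$\tilde\delta=\eta_1\delta$. By (\ref{dsum}) and (\ref{dKd}),
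\[
\sum\int\tilde\delta K*\tilde\delta
=\sum\int\eta_1^2\,\delta K*\delta
-\frac12\sum\iint(\eta_1(x_1)-\eta_1(x_2))^2\,\delta_i(x_1)K_{ij}\delta_j(x_2)
\lesssim X^{-1}.
\]
We show in the appendix that $\hat K\ge\tanh^2(\omega/2)$. By Plancherel's theorem,
for any fixed $\epsilon>0$,
\begin{equation}\label{grad}
\sum_i\iint e^{-\epsilon|x_1-x_2|}
\big(\tilde\delta_i(x_1)-\tilde\delta_i(x_2)\big)^2\lesssim X^{-1}.
\end{equation}
After integration by parts, $\cB(\delta,\delta')$ is the quadratic form with kernel
\[
J_{ij}=(\chi(x_1)-\chi(x_2))K_{ij}^{\circ\prime}(x_1-x_2)
+\tfrac12(\chi'(x_1)+\chi'(x_2))K^\circ_{ij}(x_1-x_2),
\]
and in it we may replace $\delta$ by $\tilde\delta$. This kernel is symmetric in
$i,j$ and in $x_1,x_2$ separately. It satisfies
$|J_{ij}|\lesssim X^{-1}e^{-\epsilon|x_1-x_2|}$ for small $\epsilon$, and
\[
\int J_{ij}\,dx_2
=\tfrac12\int(\chi'(x_1)-\chi'(x_2))K^\circ_{ij}\,dx_2=O(X^{-3}).
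\]
The form therefore equals
\[
-\tfrac12\sum\iint J_{ij}\,
\big(\tilde\delta_i(x_1)-\tilde\delta_i(x_2)\big)
\big(\tilde\delta_j(x_1)-\tilde\delta_j(x_2)\big)
+O\left(X^{-3}\|\tilde\delta\|_2^2\right),
\]
which is $O(X^{-2})$ by (\ref{grad}) and (\ref{dsum}). We conclude that
\begin{equation}\label{HH}
H[f]=\bar H(X)+O(X^{-2}),\qquad \bar H(X):=H[\bar f].
\end{equation}

\subsection{The logarithmic terms}

Differentiate $\bar H$ with respect to $X_0$, and denote this derivative by a dot.
The variation of $\bar f$ gives the first two terms of (\ref{exp}). The variation
of $\chi$ gives $-\sum\int\dot\chi\bar f'E$, by (\ref{flux}). The terms containing
$E$ are $O(X^{-3})$, so
\[
\dot{\bar H}=\cB(\dot{\bar f},\bar f')+O(X^{-3}).
\]
Write $\hat K=K_0+K_2\omega^2+\dots$. Taylor expansion in $x_1-x_2$ gives
\[
\cB(\dot{\bar f},\bar f')=\int\chi'\left(\dot{\bar f}\cdot K_2\bar f''
-\dot{\bar f}'\cdot K_2\bar f'\right)dx+O(X^{-4}).
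\]
The rows $p\le1$ contribute $O(X^{-3})$. On the other rows $K_2$ is $C^{-1}$ plus
$C^{-2}$ times the second difference in $p$. There the derivatives of $\bar f$ are
those of $C\ell$, up to $O_*(\rho^{-2})$. By (\ref{modes}) they are smooth on the
scale $\rho$, down to $p=-1$. So, with error $O(X^{-3})$, we may drop the second
difference and replace the sum over $p$ by an integral:
\[
\dot{\bar H}=\frac1{X_0^2}\int\chi'\,dx\int_{-1}^\infty
\left(\Psi_1\cdot C\Psi_2'-\Psi_1'\cdot C\Psi_2\right)dp+O(X^{-3}),
\]
where $\Psi_1=\psi\cosh\sigma$ and $\Psi_2=\psi\sinh\sigma$.

By (\ref{toda}), both $\Psi_1$ and $\Psi_2$ solve $\nabla^2\Psi=UC\Psi$. The inner
integral is thus the flux of a conserved current. No flux crosses the line $p=-1$,
because $\psi'(\pi)=0$, and none escapes at $p=\infty$. We may therefore evaluate it
at $x=0$, where $\sigma=0$ and $\partial_x=-\kappa\partial_\sigma$. It equals
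$-\int_0^\pi\psi\cdot C\psi\,d\phi=-\pi nD/4$. Integrating over $X_0$,
\begin{equation}\label{Hbar}
\bar H(X)=\bar H(\infty)+\frac{\pi nD}{4X_0}+O(X^{-2}).
\end{equation}

\subsection{The constant term}

Let $\cL$ be the Rogers dilogarithm, with $\cL(1)=\pi^2/6$. Differentiation in $f$
shows that
\[
\Omega+\tfrac12fg=\cL(e^{-F})-\cL(e^{-F^\circ})
+\tfrac12\left(f\,K*F^\circ-F^\circ g\right).
\]
Insert this in $H[\bar f]$ and use $g(\bar f)=K*\bar f-E$. The terms containing $E$
tend to zero by (\ref{Esum}). The term $\cB(\bar f,\bar f')$ is $O(X^{-1}\ln X)$.
Since $F^\circ$ is constant in $x$,
\[
\sum\int\chi'\left(\bar f\,K*F^\circ-F^\circ K*\bar f\right)
=\sum\int\bar f\left(\chi'K*F^\circ-K*(\chi'F^\circ)\right)=O(X^{-1}\ln^2X).
\]
Only the dilogarithms survive. On the support of $\chi'$ we have
$e^{-\bar F}\lesssim(p+1)^{-2}$. As $X\to\infty$, $e^{-\bar F}$ tends to
$(p+1)^{-2}$ on the magnons with odd $a$, and to zero on all other nodes. Dominated
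convergence and the sum (\ref{dilog}) of the appendix give
\[
\bar H(\infty)=\frac{\pi^2}{6}\left[N-(N-1)-\frac{n(n-1)}2\right]
=-\frac{\pi^2}{6}D .
\]
The three terms come from the odd magnons of $\bar F$, the particles of $F^\circ$
and the magnons of $F^\circ$.

Combining this with (\ref{cH}), (\ref{HH}) and (\ref{Hbar}),
\[
c(r)=D-\frac{3nD}{2\pi X_0}+O(L^{-2}),\qquad
X_0=X_L+b\ln X_L=\frac n\pi\left(L+\frac{N-1}{2N}\ln L+O(1)\right).
\]
This is (\ref{main}), and the theorem is proved.

\section{Conclusions}\label{S7}

The untruncated TBA of the AII sigma models has a unique admissible solution. Its
ultraviolet expansion reproduces the dimension of the target space, the first
curvature correction with the one-loop running coupling, and the two-loop term. For
$N=2$ this is a statement about the $O(6)$ model.

The two-loop term has a simple origin. Where the particles are frozen, the magnons
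see a boundary at $p=-N$; where they are effectively massless, they see one at
$p=-1$. A step of height $N-1$ displaces the conformal map logarithmically, and
$\beta_2/\beta_1^2$ is this height divided by the Coxeter number $2N$.

We have not addressed the derivation of (\ref{tba}) from the S-matrix, which rests
on the string hypothesis. Nor have we computed the coefficient of $L^{-2}$. It
depends on the solution near $x=\pm X_L$, and it would test the mass-gap relation
of~\cite{Ba}. We expect the method to apply to the principal chiral and
$SU(N)/SO(N)$ models, whose TBA equations differ in the massive row, but we have not
checked this.

\section{Appendix}

\emph{The kernel.} Let $\|\cdot\|$ be the norm defined by $(2\cosh\omega-I)^{-1}$.
Since $\cosh2\omega/\cosh\omega\ge2\cosh\omega-1$, formula (\ref{ker}) gives
\[
f^\dagger\hat Kf\ge\sum_{p\ge0}\|f_{p+1}-f_p\|^2
+(2\cosh\omega-2)\sum_{p\ge0}\|f_p\|^2\ge\tanh^2\frac\omega2\,\sum_i|f_i|^2 .
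\]

\emph{The identities (\ref{toda}).} Up to normalisation, $Q_a$ is the Gegenbauer
polynomial $C_a^{(-N)}$. Put $\vartheta=\phi/2$ and
$\omega_a=\sin\vartheta\,\partial_\vartheta\ln Q_a$. The Gegenbauer recurrences and
differential equation, which follow from the generating function, read
\[
\frac{Q_{a-1}}{Q_a}=\xi-\frac{\omega_a}{a},\qquad
\frac{Q_{a+1}}{Q_a}=\xi-\frac{\omega_a}{n-a},\qquad
\partial_\vartheta^2Q_a=n\cot\vartheta\,\partial_\vartheta Q_a+d_aQ_a .
\]
Also $e^{(C\gamma)_a}=d_a$. Therefore
\[
4\sin^2\vartheta\,V_a=d_a\frac{Q_{a-1}Q_{a+1}}{Q_a^2}
=d_a\xi^2-n\xi\omega_a+\omega_a^2
=d_a-\sin^2\vartheta\,\partial_\vartheta^2\ln Q_a ,
\]
which is $-u''=V$. Next,
$\psi''+\psi=2u''\cos\phi+u'''\sin\phi=VC\psi$.

The quantity $\cE_0=\frac12u'\cdot Cu'-\sum_aV_a$ is independent of $\phi$. Since
$Q_a'(1)=d_a/(n-1)$, near $\phi=0$ we have
\[
u_a=d_a\left(\ln\phi-\frac{n+2}{24(n-1)}\,\phi^2+\dots\right)-\gamma_a ,
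\qquad\text{so}\qquad \cE_0=-\frac{n+2}{4(n-1)}\sum_ad_a .
\]
Using $\sum_aV_a=-\sum_au_a''$,
\[
\psi\cdot C\psi=2\cE_0\sin^2\phi+2\cos^2\phi\sum_ad_a
-2\frac{d}{d\phi}\Big(\sin^2\phi\sum_au_a'\Big).
\]
The boundary terms vanish, and $\sum_ad_a=n(n^2-1)/6$. The integral over $(0,\pi)$
is thus $\pi(\cE_0+\sum_ad_a)=\pi n(n+1)(n-2)/8=\pi nD/4$.

\emph{The dilogarithm sum.} The following is a limiting case of Kirillov's
identity~\cite{Ki}:
\begin{equation}\label{dilog}
\sum_{p\ge1}\sum_{a=1}^{n-1}\cL\left(\frac{a(n-a)}{(p+a)(p+n-a)}\right)
=\frac{n(n-1)}2\,\cL(1).
\end{equation}
Indeed, by the five-term relation the summand is
\[
\cL\Big(\frac a{p+a}\Big)-\cL\Big(\frac a{p+n}\Big)
+\cL\Big(\frac{n-a}{p+n-a}\Big)-\cL\Big(\frac{n-a}{p+n}\Big).
\]
The sum over $p$ telescopes, leaving $2\sum_{1\le a<j\le n}\cL(a/j)$. The relation
$\cL(\xi)+\cL(1-\xi)=\cL(1)$ then gives (\ref{dilog}). The case $n=2$ is
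$\sum_{p\ge1}\cL((p+1)^{-2})=\cL(1)$.

\end{document}
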